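# A dichotomy for the inductive strength of Ramsey-like theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every Ramsey-like statement given by finitely many forbidden patterns, in any arity, either implies $\Sigma^0_2$-induction or is $\forall\Pi^0_4$-conservative over $\Sigma^0_2$-bounding. A finite test decides which. For the thin set theorems the threshold is given by the ordered Bell numbers. The free set, thin set and rainbow Ramsey theorems, for all arities at once, are $\Pi^0_2$-conservative over primitive recursive arithmetic. We also determine the $\Pi^1_1$ consequences of every Ramsey-like statement over $B\Sigma^0_2+\neg I\Sigma^0_2$.

## 1. Introduction

The schemes $I\Sigma_2$ and $B\Sigma_2$ always allow set parameters. A sentence is $\forall\Pi^0_m$ if it has the form $\forall X\varphi$ with $\varphi\in\Pi^0_m$. We use the following principles.

- $\mathsf{RT}^n_{k,\ell}$: every $f:[\mathbb N]^n\to k$ takes at most $\ell$ values on $[H]^n$ for some infinite $H$. Write $\mathsf{RT}^n_{<\infty,\ell}$ for $\forall k\,\mathsf{RT}^n_{k,\ell}$, and omit $\ell$ when it is $1$.
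- $\mathsf{ART}$: $\forall n\,\exists\ell\;\mathsf{RT}^n_{<\infty,\ell}$.
- $\mathsf{TS}$ (thin sets): for all $n$ and $f:[\mathbb N]^n\to\mathbb N$ there is an infinite $H$ with $f([H]^n)\ne\mathbb N$.
- $\mathsf{FS}$ (free sets): for all such $n,f$ there is an infinite $H$ with $f(s)\notin H\setminus s$ for all $s\in[H]^n$.
- $\mathsf{RRT}$ (rainbows): for all $n,c$, if $f:[\mathbb N]^n\to\mathbb N$ takes each value at most $c$ times, then $f$ is injective on $[H]^n$ for some infinite $H$.

### Previous results

Kreuzer and Yokoyama [KY] showed that several principles between $I\Sigma_1$ and $I\Sigma_2$ are equivalent to the well-foundedness $\mathsf{WF}(\omega^\omega)$ of $\omega^\omega$. One of them arose from the question of how much induction Ramsey's theorem carries.

For pairs that question is now settled. $\mathsf{RT}^2_2$ implies $B\Sigma_2$ [Hi], is $\Pi^1_1$-conservative over $I\Sigma_2$ [CJS], and does not imply $I\Sigma_2$ [CSY17]. Over $\mathsf{RCA}_0+B\Sigma_2$ it was proved conservative for $\forall\Pi^0_3$ sentences by Patey and Yokoyama [PY], for $\forall\Pi^0_4$ sentences by Le Houérou, Levy Patey and Yokoyama [LLY], and for all $\Pi^1_1$ sentences by Hwang in 2026. I know Hwang's theorem through [Pa26], where Patey proves the same conservation for the Ordered Variable Word theorem.

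Much less is known in higher arity. Wang [W] showed that $\mathsf{ART},\mathsf{TS},\mathsf{FS},\mathsf{RRT}$ do not imply $\mathsf{ACA}_0$. Conversely, $\mathsf{ACA}_0$ proves neither $\mathsf{TS}$ nor $\mathsf{FS}$ (Friedman; see [CGHJ]). Cholak and Patey [CP] showed that $\mathsf{RT}^n_{<\infty,\ell}$ implies $\mathsf{ACA}_0$ exactly when $\ell$ is less than the Catalan number $C_{n-1}$. Patey [Pa19] classified the Ramsey-like statements that admit cone avoidance.

These separations use $\omega$-models, so they give no upper bound on induction. For a lower bound, Miyata and Yokoyama [MY] proved that $\mathsf{RT}^n_{<\infty,\ell}$ implies $B\Sigma_{n+1}$ for standard $n,\ell$. For the thin and free set theorems in arity at least $3$, I know of no earlier upper bound on first-order strength better than the one inherited from Ramsey's theorem.

### New results

Fix standard $n,k\ge1$. A *pattern* is a $k$-colouring of the $n$-subsets of $\{0,\dots,q-1\}$, for some standard $q\ge n$. A colouring *avoids* a set of patterns if none of its finite restrictions is order-isomorphic to one of them. Following [Pa19], finite sets $\mathcal U,\mathcal V$ of patterns determine a *Ramsey-like statement*

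> $\Gamma$: for every $f:[\mathbb N]^n\to k$ avoiding $\mathcal U$ there is an infinite $H$ such that $f{\restriction}[H]^n$ avoids $\mathcal V$.

Examples are $\mathsf{RT}^n_{k,\ell}$ and the Erdős–Moser, chain–antichain and ascending–descending sequence principles.

Let $\chi$ assign colours to words of numbers of length $n-1$. For a word $w=w_1\cdots w_{q-1}$ and $x<y<q$, put $d(x,y)=\min(w_{x+1},\dots,w_y)$. Let $\chi[w]$ be the pattern
$$\{x_1<\dots<x_n\}\mapsto\chi\big(d(x_1,x_2)\cdots d(x_{n-1},x_n)\big).$$
Say that $\chi$ *avoids $\mathcal V$ on $D$* if $\chi[w]\notin\mathcal V$ for all words $w$ with letters in $D$. Call $\chi$ *order-invariant* if its value on a word depends only on the relations $<$ and $=$ between the letters.

**Definition.** $\Gamma$ is *tame* if every order-invariant $\chi$ that avoids $\mathcal U$ on $\omega$ also avoids $\mathcal V$ on $\omega$.

Only finitely many order types are involved, so tameness is decidable.

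**Theorem 1.**

(a) If $\Gamma$ is not tame, then $\mathsf{RCA}_0+\Gamma\vdash I\Sigma_2$.

(b) The theory
$$\mathsf{WKL}_0+B\Sigma_2+\mathsf{FS}+\mathsf{TS}+\mathsf{RRT}+\mathsf{ART}+\{\text{all tame }\Gamma\}$$
is $\forall\Pi^0_4$-conservative over $\mathsf{RCA}_0+B\Sigma_2$. Hence it is $\forall\Pi^0_3$-conservative over $\mathsf{RCA}_0$ and $\Pi^0_2$-conservative over $\mathsf{PRA}$.

So a Ramsey-like statement that proves $\mathsf{WF}(\omega^\omega)$, or just the totality of the Ackermann function, already proves $I\Sigma_2$. None has the intermediate strength studied in [KY].

Let $\beta_m$ be the ordered Bell number, that is, the number of order types of words of length $m$.

**Corollary 2.** For $1\le\ell<k$, $\mathsf{RCA}_0+\mathsf{RT}^n_{k,\ell}$ proves $I\Sigma_2$ if $\ell<\beta_{n-1}$, and is $\forall\Pi^0_3$-conservative over $\mathsf{RCA}_0$ otherwise.

| $n$ | 2 | 3 | 4 | 5 | 6 |
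|---|---|---|---|---|---|
| threshold $C_{n-1}$ for $\mathsf{ACA}_0$ [CP] | 1 | 2 | 5 | 14 | 42 |
| threshold $\beta_{n-1}$ for $I\Sigma_2$ | 1 | 3 | 13 | 75 | 541 |

Miyata and Yokoyama ask whether $\mathsf{RT}^{n+1}_{\ell+1,\ell}$ always implies $\mathsf{RT}^n_{<\infty,m}$ for some $m$. By their theorem and Corollary 2, the answer is no whenever $n\ge2$ and $\ell\ge\beta_n$.

They also quote from [D+] an implication $\mathsf{RT}^3_{4,3}\to\mathsf{RT}^2_{<\infty}$, which would contradict Corollary 2. I believe this is a misprint for $\mathsf{RT}^3_{3,2}$. The argument I recall from [D+] needs to omit one of *three* kinds of triple: $f(x,y)\ne f(x,z)$; $f(x,y)=f(x,z)\neq f(y,z)$; and monochromatic.

Theorem 1(b) comes from an exact result. In a model of arithmetic, "finite" means coded. A set $E$ is *cofinal in* a cut $I$ if $E\cap I$ is unbounded in $I$. Consider the property

> $\partial\Gamma(I)$: for every finite $E$ cofinal in $I$ and every coded $\chi:E^{n-1}\to k$ avoiding $\mathcal U$ on $E$, there is a finite $D\subseteq E$, cofinal in $I$, on which $\chi$ avoids $\mathcal V$.

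Let $\partial\Gamma$ be the $\Pi^1_1$ sentence asserting $\partial\Gamma(I)$ for all proper $\Sigma^0_2$-definable cuts $I$.

**Theorem 3.**

(a) $\mathsf{RCA}_0+B\Sigma_2+\Gamma\vdash\partial\Gamma$.

(b) Let $(M,A)\models B\Sigma_2$ be countable, and let $I$ be a proper $\Sigma_2(A)$-definable cut. There is a model $(M,\mathcal X)$ of $\mathsf{WKL}_0+B\Sigma_2+\mathsf{FS}+\mathsf{TS}+\mathsf{RRT}+\mathsf{ART}$, with $A\in\mathcal X$, that satisfies every $\Gamma$ for which $\partial\Gamma(I)$ holds.

**Corollary 4.** Let $\mathsf B=\mathsf{RCA}_0+B\Sigma_2+\neg I\Sigma_2$.

(a) $\mathsf B+\Gamma$ is a $\Pi^1_1$-conservative extension of $\mathsf B+\partial\Gamma$.

(b) $\mathsf B+\mathsf{FS}+\mathsf{TS}+\mathsf{RRT}+\mathsf{ART}$ is $\Pi^1_1$-conservative over $\mathsf B$.

(c) The tame statement $\mathsf{RT}^3_{4,3}$ is not $\Pi_5$-conservative over $\mathsf{RCA}_0+B\Sigma_2$. So the level $\Pi^0_4$ in Theorem 1 is optimal.

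The sentence $\partial\mathsf{RT}^2_2$ is trivial: if a cofinal set is split in two, one part is cofinal. So Corollary 4(a), together with [CJS] for models of $I\Sigma_2$, recovers Hwang's theorem. We do not use that theorem.

### Methods

The main tool is a canonical Ramsey theorem for all arities (Theorem 9). Its proof uses first-jump control [CJS], blocking along a $\Sigma_2$ cut [CSY12], and weak König's lemma for $\Delta_2$ sets, as in [FKWY, Pa26]. The central new step is Lemma 8. It is related to the grouping principle of [PY], and its induction is modelled on products of selection functions [EO]. The transfer of Ramsey properties to a cut follows [KKY], and Lemma 11 adapts a model from [CSY14].

## 2. Preliminaries

We write $(M,A)\models B\Sigma_2$ if the $\Delta_1(A)$ sets form a model of $\mathsf{RCA}_0+B\Sigma_2$. A cut is a nonempty initial segment closed under successor. The theory $\mathsf{RCA}^*_0$ has $\Delta^0_1$-comprehension, $\Delta^0_1$-induction and exponentiation, and it proves $B\Sigma_1$. We use these known facts.

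**(F1)** If $(M,A)\models B\Sigma_2$ is countable, then $A$ belongs to a model $(M,\mathcal X)$ of $\mathsf{WKL}_0+B\Sigma_2$ [Há]. Such a model contains a set $W$ whose columns include $A$ and form a model of $\mathsf{WKL}_0$ [Si, §VIII.2].

**(F2)** If $(M,W)\models B\Sigma_2$, the $\Delta_2(W)$ sets form a model of $\mathsf{RCA}^*_0$. If a set $X$ and its jump belong to a model $(M,\mathcal Z)$ of $\mathsf{RCA}^*_0$, then $(M,X)\models B\Sigma_2$. See [FKWY, §1] and [Pa26, §2].

**(F3)** Every countable model of $\mathsf{RCA}_0^*$ extends, with the same first-order part, to a model of $\mathsf{RCA}^*_0$ and weak König's lemma [SS].

**(F4)** In $\mathsf{RCA}_0+B\Sigma_2$, any two disjoint bounded $\Sigma^0_2$-definable sets are separated by a finite set. This is the coding lemma of [CM], as stated in [FKWY, §1], applied through (F2).

**(F5)** $\mathsf{RCA}_0+B\Sigma_2$ is $\forall\Pi^0_3$-conservative over $\mathsf{RCA}_0$, which is $\Pi^0_2$-conservative over $\mathsf{PRA}$ (Parsons, Paris, Friedman; see [LLY, §1] and [HP]).

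We also use standard consequences of $I\Sigma_1$ [HP]: the finite Ramsey theorem, bounded $\Sigma_1$-comprehension, $\Sigma_1$-overspill, and the fact that a partial $\Sigma_1$ function with bounded domain has bounded range.

### Labelled sets

Fix a number $b$. A *labelled set* is a set $X\subseteq\mathbb N$ with a map $\lambda:X\to[0,b]$. For $x<y$ in $X$ put
$$d(x,y)=\min\{\lambda(z):z\in X,\ x\le z<y\}.$$
The *type* of a nonempty $s=\{x_1<\dots<x_m\}\subseteq X$ is the word
$$\operatorname{tp}s=d(x_1,x_2)\cdots d(x_{m-1},x_m).$$
The type of a singleton is the empty word. We set $\operatorname{tp}\emptyset=\bot$, a new symbol. The set $X$ *realizes* the types of its finite subsets.

The label of the largest point of a finite labelled set is its *last* label, and the other labels are *inner*. Types depend only on inner labels.

For $x<y<z$ we have $d(x,z)=\min(d(x,y),d(y,z))$. Consequently:

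$$\text{the colouring }\chi\circ\operatorname{tp}\text{ of }[X]^n\text{ induces the pattern }\chi[\operatorname{tp}s]\text{ on }s\subseteq X.\tag{1}$$

For infinite $X$ let
$$I(X)=\{e:\lambda(x)\ge e\text{ for all sufficiently large }x\in X\}.$$
This is a $\Sigma^0_2$-definable initial segment of $[0,b]$. An infinite $Y\subseteq X$ is labelled by $y\mapsto d(y,y^+)$, where $y^+$ is the next point of $Y$. This labelling preserves types, and $I(Y)=I(X)$.

## 3. Lower bounds

**Lemma 5** ($\mathsf{RCA}_0$).

(a) If $I\Sigma_2$ fails, then $\mathbb N$ has a labelling for which $I(\mathbb N)$ is a proper cut.

(b) Assume $B\Sigma_2$. If $I$ is a proper $\Sigma^0_2$ cut and $E$ is finite and cofinal in $I$, then $\mathbb N$ has a labelling with labels in $E$ and $I(\mathbb N)=I$.

*Proof.* (a) Suppose that $\varphi(i)\equiv\exists y\forall z\,\delta(i,y,z)$, with $\delta$ bounded, holds at $0$, is preserved by successor, and fails at $b$. Let $\mu(i,s)$ be the least $y<s$ with $\forall z<s\,\delta(i,y,z)$, or $s$ if there is none. It is nondecreasing in $s$, and it is eventually constant exactly when $\varphi(i)$ holds.

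Say that $i$ *moves* at $s$ if $\mu(i,s+1)\ne\mu(i,s)$. Let $\lambda(s)$ be the least $i<b$ that moves at $s$, or $b$ if none does. For $e\le b$, we have $e\in I(\mathbb N)$ exactly when, after some stage, no $i<e$ moves. In that case $e=0$ or $\varphi(e-1)$ holds, so $\varphi(e)$ holds. Hence $e<b$ and $e+1\in I(\mathbb N)$.

(b) Let $\varphi$ define $I$. The argument above gives $I(\mathbb N)\subseteq I$, and $B\Sigma_2$ gives the converse. Round each label down to an element of $E$, using $\min E$ when there is none. Since $E$ is cofinal in $I$, this does not change $I(\mathbb N)$. ∎

**Lemma 6.** For each standard $q\ge2$, $\mathsf{RCA}_0$ proves the following. Let $X$ be an infinite labelled set such that $I=I(X)$ is a cut. There is a definable set $R$, cofinal in $I$, such that $X$ realizes every word over $R$ of length less than $q$. Under $B\Sigma_2$ there is a finite such set.

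*Proof.* For $e\in I$, let $m_e$ be the least point of $X$ from which on all labels are at least $e$. Put $X_e=X\cap[m_e,\infty)$. The $m_e$ are unbounded, since a bound would make the proper cut $I$ definable by a $\Pi^0_1$ formula.

Split $X_e$ after each point of label $e$. This gives finitely many finite *pieces*, followed by the infinite piece $X_{e+1}$. Points $x<y$ in different pieces have $d(x,y)=e$.

Let $U_e$ be the set of words of length less than $q$ realized in $X_{e+1}$. It exists by bounded $\Sigma_1$-comprehension. Let $R$ consist of those $e\in I$ for which at least $q$ finite pieces of $X_e$ each realize all of $U_e$.

*$R$ is cofinal in $I$.* Define a partial $\Sigma^0_1$ function $\Phi(e,m,U,t)$ as follows. Split $X\cap[m,\infty)$ after each point of label $e$, and return the first point of the $(t+1)$-st piece that realizes all of $U$. If $e\in I\setminus R$, then
$$m_{e+1}=\Phi(e,m_e,U_e,t)\quad\text{for some }t<q.$$

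Suppose that $e_0\in I$ and that no $e\ge e_0$ lies in $R$. Consider sequences of at most $b$ pairs $(U,t)$, where $t<q$ and $U$ is a set of words over $[0,b]$ of length less than $q$. Iterate $\Phi$ along such a sequence, starting at $(e_0,m_{e_0})$ and increasing $e$ by one each time. This defines a partial $\Sigma^0_1$ function $\Psi$ with bounded domain, hence with bounded range.

Take $e\ge e_0$ in $I$. The sequence $m_{e_0},\dots,m_e$ exists, since it can be read off from $X$ up to $m_e$. By $B\Sigma_1$ there is a sequence of pairs $(U,t)$ producing its successive terms. So $m_e$ is in the range of $\Psi$. This contradicts the unboundedness of the $m_e$.

*Words over $R$ are realized.* We show, by external induction on the length $|w|<q$, that if $e\in I$ and all letters of $w$ lie in $R$ and are at least $e$, then $X_e$ realizes $w$. The empty word is clear. Otherwise let $e'$ be the least letter and write
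$$w=w_1\,e'\,w_2\,e'\cdots e'\,w_\nu,$$
where $\nu\le q$ and the words $w_t$ have only letters above $e'$. By induction each $w_t$ lies in $U_{e'}$. Take $\nu$ finite pieces of $X_{e'}$ realizing $U_{e'}$, in increasing order, and realize $w_t$ in the $t$-th. The union has type $w$.

Finally assume $B\Sigma_2$. Both $R$ and $I\setminus R$ are $\Sigma^0_2$: quantify existentially over the values of $m_e$, $m_{e+1}$ and $U_e$. By (F4) there is a finite $D$ with $D\cap I=R$. The statement that all words over $D\cap[0,c]$ of length less than $q$ are realized is $\Sigma^0_1$ in $c$ and holds throughout $I$. By overspill it holds for some $c>I$. Then $D\cap[0,c]$ is the required finite set. ∎

**Corollary 7** ($\mathsf{RCA}_0+B\Sigma_2$). Suppose $X$ is infinite, its labels lie in a finite set $E$, and $I(X)$ is a cut. If $\chi\circ\operatorname{tp}$ on $[X]^n$ avoids a standard finite set of patterns, then $\chi$ avoids that set on some finite $D\subseteq E$ cofinal in $I(X)$.

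*Proof.* Apply Lemma 6 with $q\ge 2$ bounding the sizes of the patterns, and use (1). One-letter words over $D$ are realized, so $D\subseteq E$. ∎

**Proof of Theorem 1(a).** Let $\chi$ be order-invariant, avoid $\mathcal U$ on $\omega$, and satisfy $\chi[w]\in\mathcal V$ for a standard word $w$. Work in $\mathsf{RCA}_0+\neg I\Sigma_2$ and label $\mathbb N$ by Lemma 5(a). By (1), the colouring $f=\chi\circ\operatorname{tp}$ avoids $\mathcal U$. By Lemma 6, every infinite $H$ realizes a word with the same order type as $w$. Thus $f{\restriction}[H]^n$ contains $\chi[w]$, and $\Gamma$ fails. ∎

**Proof of Theorem 3(a).** Given $I,E,\chi$ as in $\partial\Gamma(I)$, label $\mathbb N$ by Lemma 5(b). By (1), $\chi\circ\operatorname{tp}$ avoids $\mathcal U$. By $\Gamma$, it avoids $\mathcal V$ on an infinite set $H$. Apply Corollary 7 to $H$. ∎

## 4. The extension lemma

In this section we work in $\mathsf{WKL}_0$. Fix numbers $n\ge1$ and $b$, which need not be standard, and a set $A$. Write $\operatorname{Fin}(Y)$ for the set of finite subsets of $Y$.

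Write the jump of $A\oplus H$, for a labelled set $H$, in normal form as
$$\{z:\exists t\ \theta(z,A{\restriction}t,H{\restriction}t)\}.$$
Here $\theta$ is elementary, and $H{\restriction}t$ records membership and labels below $t$. A finite labelled set $\tau$ *accepts* $z$ if $\theta(z,A{\restriction}t,\tau{\restriction}t)$ holds for some $t\le\max\tau$. The empty set accepts nothing.

Let $F_{a,x}(\tau)\subseteq[0,a]$ consist of the $z<a$ accepted by $\tau$, together with $a$ if $\tau$ has a point $\ge x$. This set does not depend on the last label of $\tau$. It can only grow when points are added above $\tau$.

### Conditions

Let $T_i$ consist of $\bot$ and the words over $[i,b]$ of length less than $n$. Let $g:\operatorname{Fin}([x,\infty))\to C$, where $C$ is a specified finite set. An *$i$-profile* for $g$ is a function $\chi:T_i\to C$ with $\chi(\bot)=g(\emptyset)$.

A finite labelled set $\rho\subseteq[x,\infty)$ with inner labels in $[i,b]$ *obeys* $\chi$ if
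$$g(s)=\chi(\operatorname{tp}s)\quad\text{for all }s\subseteq\rho\text{ with }|s|\le n.$$
The empty set obeys every profile.

A *condition of level $i$* is a triple $p=(x,g,\sigma)$ with $g$ as above. The function $\sigma$ assigns to every $i$-profile $\chi$ and every $D\subseteq[0,b]$ a labelled set $\sigma(\chi,D)\subseteq[0,x)$, called a *stem*. All its labels must lie in $D$, and its last label, if it has one, must be less than $i$.

A *$(\chi,D)$-tail* for $p$ is a finite labelled $\rho\subseteq[x,\infty)$ that has inner labels in $D\cap[i,b]$ and obeys $\chi$. Put
$$[p;\chi,D]=\{\sigma(\chi,D)\cup\rho:\rho\text{ is a }(\chi,D)\text{-tail for }p\}.$$

**Lemma 8** ($\mathsf{WKL}_0$). Let $p=(x,g,\sigma)$ have level $i$, let $i\le e<b$, and let $a$ be any number. There are a condition $p'=(x',g',\sigma')$ of level $e+1$ with $x'\ge\max(x,a)$, and a map $\pi$ from the profiles of $p'$ to those of $p$, such that for all $\chi'$ and $D$:

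(i) $[p';\chi',D]\subseteq[p;\pi(\chi'),D]$;

(ii) if $e\in D$, then $F_{a,x}$ is constant on $[p';\chi',D]$.

One would like to append blocks to a stem until $F_{a,x}$ stops growing. The obstacle is a circularity: whether a block increases $F_{a,x}$ depends on the earlier blocks, while the colouring it must obey depends on the later ones. We resolve this by an induction that quantifies over every possible behaviour of the later blocks.

*Proof.* We may assume $e=i$. Indeed, extend each $e$-profile to an $i$-profile by the constant value $g(\emptyset)$, and give it the stems of that extension. The result is a condition of level $e$ satisfying the inclusions (i).

Write $F=F_{a,x}$ and $T=T_{i+1}$. Put $m=n+2^{b+1}(a+2)$.

**Step 1: arrays.** An *array* is a function $\Theta:T^r\to C$, with $r$ to be chosen. For $1\le j_1<\dots<j_\nu\le r$, let $\Theta[j_1{:}w_1,\dots,j_\nu{:}w_\nu]$ be its value on the tuple that has $w_t$ in position $j_t$ and $\bot$ elsewhere. Call $S\subseteq[1,r]$ *homogeneous* if, for all $\nu\le n$ and $w_1,\dots,w_\nu\in T$, this value is independent of the choice of $j_1<\dots<j_\nu$ in $S$.

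Choose $r$ so that every array has a homogeneous set of size $m$. To see that this is possible, colour each $n$-set of positions by the induced function $T^n\to C$. The number of colours does not depend on $r$. For large $r$, the finite Ramsey theorem gives a monochromatic set of size $m+n$. Its first $m$ elements are homogeneous, since shorter tuples can be padded with $\bot$.

Let $S(\Theta)$ be the homogeneous set of size $m$ with least code. Define an $i$-profile $\chi_\Theta$ for $g$ as follows. Put $\chi_\Theta(\bot)=g(\emptyset)$. Every word in $T_i$ is uniquely of the form $w_1\,i\,w_2\,i\cdots i\,w_\nu$, with $\nu\le n$ and each $w_t$ a word in $T$. Put
$$\chi_\Theta(w_1\,i\cdots i\,w_\nu)=\Theta[j_1{:}w_1,\dots,j_\nu{:}w_\nu]\qquad(j_1<\dots<j_\nu\text{ in }S(\Theta)).\tag{2}$$

**Step 2: problems and solutions.** A *block* is a finite labelled set that is empty, or has last label $i$ and inner labels above $i$.

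For $0\le j\le r$ and $x\le y\le\infty$, a *$j$-problem on $[x,y)$* is a function
$$h:\operatorname{Fin}([x,y))\times T^{r-j}\to C\quad\text{with}\quad h(s,\bot,\dots,\bot)=g(s).$$
A *solution* of $h$ consists of

- an array $\Theta$;
- blocks $\rho_1,\dots,\rho_j\subseteq[x,y)$, each lying above all the earlier ones;
- sets $D_1,\dots,D_j\subseteq[0,b]$, where $D_t$ contains $i$ and all labels of $\rho_t$;

subject to two requirements. For $1\le t\le j+1$ write
$$\tau_t(D)=\sigma(\chi_\Theta,D)\cup\bigcup\{\rho_u:u<t,\ u\in S(\Theta),\ D_u=D\}.$$

**(S1)** For all $s_t\subseteq\rho_t$ with $|s_t|\le n$, and all $v\in T^{r-j}$,
$$h(s_1\cup\dots\cup s_j,v)=\Theta(\operatorname{tp}s_1,\dots,\operatorname{tp}s_j,v).$$

**(S2)** For all $t\in S(\Theta)$ with $t\le j$,
$$F(\tau_t(D_t)\cup\rho_t)\ne F(\tau_t(D_t)).$$

A solution of the restriction of $h$ to a shorter interval is also a solution of $h$.

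Let $P(j)$ say that, for some finite $y\ge x$, every $j$-problem on $[x,y)$ has a solution. This is a $\Sigma^0_1$ statement.

$P(0)$ holds: take $y=x$ and $\Theta(v)=h(\emptyset,v)$.

$P(r)$ fails. The restriction of $g$ to any $[x,y)$ is an $r$-problem. In a solution, some $D$ would equal $D_t$ for at least $a+2$ indices $t\in S(\Theta)$. By (S2), the subsets $F(\tau_t(D))$ of $[0,a]$ would increase strictly $a+2$ times, which is impossible.

By $I\Sigma_1$, fix $j<r$ such that $P(j)$ holds and $P(j+1)$ fails. Let $x'\ge\max(x,a)$ witness $P(j)$. The unsolvable $(j+1)$-problems on finite intervals $[x,y)$ form an infinite tree under restriction, with a computable bound on each level. By weak König's lemma, there is a $(j+1)$-problem $h$ on $[x,\infty)$ with no solution.

**Step 3: the new condition.** Let $C'$ be the finite set of all functions $\operatorname{Fin}([x,x'))\times T^{r-j-1}\to C$. Define $g':\operatorname{Fin}([x',\infty))\to C'$ by
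$$g'(s)(s^-,v)=h(s^-\cup s,v).$$
For an $(i+1)$-profile $\chi'$ for $g'$, define
$$h_{\chi'}(s^-,w,v)=\chi'(w)(s^-,v)\qquad(w\in T,\ v\in T^{r-j-1}).$$
Since $\chi'(\bot)=g'(\emptyset)$, this is a $j$-problem on $[x,x')$. Take its least solution $(\Theta,\rho_1,\dots,\rho_j,D_1,\dots,D_j)$, and put
$$\pi(\chi')=\chi_\Theta,\qquad\sigma'(\chi',D)=\tau_{j+1}(D).$$
This stem lies below $x'$, has labels in $D$, and has last label at most $i$ if it is nonempty. So $p'=(x',g',\sigma')$ is a condition of level $i+1$.

**Step 4: verification.** Fix $\chi'$ and its chosen solution. Let $\rho\subseteq[x',\infty)$ be any block obeying $\chi'$. Take $s_t\subseteq\rho_t$ and $s\subseteq\rho$, each of size at most $n$, and put $s^-=s_1\cup\dots\cup s_j$. Then
$$\begin{aligned}h(s^-\cup s,v)&=g'(s)(s^-,v)=\chi'(\operatorname{tp}s)(s^-,v)\\&=h_{\chi'}(s^-,\operatorname{tp}s,v)=\Theta(\operatorname{tp}s_1,\dots,\operatorname{tp}s_j,\operatorname{tp}s,v).\end{aligned}\tag{3}$$

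Let $D$ contain $i$ and the labels of $\rho$. Append $\rho_{j+1}=\rho$ and $D_{j+1}=D$ to the chosen solution. By (3), the result satisfies (S1) for $h$. It satisfies (S2) for $t\le j$, because $\Theta$ is unchanged. Since $h$ has no solution, (S2) must fail at $t=j+1$. That is,
$$j+1\in S(\Theta)\quad\text{and}\quad F(\sigma'(\chi',D)\cup\rho)=F(\sigma'(\chi',D)).\tag{4}$$
The empty block obeys $\chi'$, so $j+1\in S(\Theta)$ holds for every $\chi'$.

For (ii), let $i\in D$ and let $\rho$ be a $(\chi',D)$-tail for $p'$. Changing its last label to $i$ makes it a block with labels in $D$. This affects neither types nor $F$. Now apply (4).

For (i), let $D$ be arbitrary and let $\rho$ be a $(\chi',D)$-tail for $p'$. We must show that
$$\rho^*=\bigcup\{\rho_u:u\le j,\ u\in S(\Theta),\ D_u=D\}\cup\rho$$
is a $(\chi_\Theta,D)$-tail for $p$. Its inner labels lie in $D\cap[i,b]$.

Give $\rho$ the index $j+1$. A nonempty $s\subseteq\rho^*$ with $|s|\le n$ splits into nonempty parts $s^1<\dots<s^\nu$, lying in the constituents with indices $j_1<\dots<j_\nu$. All these indices belong to $S(\Theta)$. Points in different constituents have $d=i$, so
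$$\operatorname{tp}s=(\operatorname{tp}s^1)\,i\cdots i\,(\operatorname{tp}s^\nu).$$
Equation (3) does not depend on the last label of $\rho$. Together with (2) it gives
$$g(s)=h(s,\bot,\dots,\bot)=\Theta[j_1{:}\operatorname{tp}s^1,\dots,j_\nu{:}\operatorname{tp}s^\nu]=\chi_\Theta(\operatorname{tp}s).$$
So $\rho^*$ obeys $\chi_\Theta$. ∎

## 5. A canonical Ramsey theorem

**Theorem 9.** Let $(M,A)\models B\Sigma_2$ be countable, let $I$ be a proper $\Sigma_2(A)$ cut, and let $b>I$. Let $n,k\in M$ be positive and let $f:[M]^n\to k$ be $\Delta_1(A)$. There are a coded $\chi:[0,b]^{n-1}\to k$ and a finite $E\subseteq[0,b]$, cofinal in $I$, with the following property.

For every finite $D\subseteq E$ cofinal in $I$ there is an unbounded labelled set $H\subseteq M$ such that:

1. all labels lie in $D$, and $I(H)=I$;
2. $f(s)=\chi(\operatorname{tp}s)$ for all $s\in[H]^n$;
3. $(M,A\oplus H)\models B\Sigma_2$, where $H$ includes its labelling.

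*Proof.* Take $W$ as in (F1), so that $(M,W)\models B\Sigma_2$. We use conditions from the model formed by the columns of $W$, where Lemma 8 holds. Such a condition is coded by a number, with $g$ given by a column index. Being a condition is $\Pi_1(W)$, since the codomain of $g$ is finite. The conclusion of Lemma 8 is also a $\Pi_1(W)$ property of $(p,e,a,\pi,p')$.

Write $e\in I\iff\exists y\,\psi(e,y)$, with $\psi\in\Pi_1(A)$. Let $p_0$ have level $0$, $x_0=0$ and empty stems. Its colouring is $g_0(s)=f(s)$ for $|s|=n$, and $g_0(s)=0$ otherwise.

**The sequence of conditions.** A *run* is a coded sequence that starts with $p_0$ and proceeds by the following rule. If the part ending in $p_l=(x_l,g_l,\sigma_l)$ has code $c_l$, the next entry is $(e_l,a_l,\pi_l,p_{l+1})$, where:

- $e_l$ is the least $e\ge\operatorname{level}(p_l)$ such that no $y<c_l$ satisfies $\psi(e,y)$;
- $a_l$ is the least number that exceeds $c_l+x_l+(\text{number of profiles of }p_l)$ and exceeds some $y$ with $\psi(e_l,y)$;
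- $(\pi_l,p_{l+1})$ is the least pair satisfying the conclusion of Lemma 8 for $p_l,e_l,a_l$.

Being a run is $\Delta_2(W)$, and there is at most one run of each length. Let $L$ be the set of $l$ for which a run reaching $p_l$ exists.

In a run every $e_l$ lies in $I$, by the second clause. So the last condition of a run has its level in $I$. The next value of $e$ then also lies in $I$, since it equals that level or is the successor of a number with a witness. Hence every run extends, and $L$ is a cut. It is proper, because $l\le\operatorname{level}(p_l)<b$.

The codes $c_l$ are unbounded in $M$, since otherwise $L$ would be a proper $\Delta_2(W)$ cut, contrary to (F2). So the increasing sequences $(a_l)$ and $(x_l)$ are unbounded too.

The increasing sequence $(e_l)$ is cofinal in $I$. Indeed, for $e\in I$, $B\Sigma_2$ bounds witnesses for all $e'\le e$, and $e_l>e$ once $c_l$ exceeds this bound. Both $\{e_l:l\in L\}$ and its complement in $I$ are therefore $\Sigma_2(W)$. By (F4), take a finite $E\subseteq[0,b]$ with $E\cap I=\{e_l:l\in L\}$.

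**Choosing profiles.** Call a profile of $p_l$ *live* if some singleton obeys it. This is a $\Sigma_1(W)$ property. Every condition has a live profile. By Lemma 8(i), $\pi_l$ maps live profiles to live profiles.

The interval $[x_l,x_{l+1})$ is long enough to code a profile of $p_l$ by the position of a single $1$. Consider the binary strings that code a live profile $\chi_l$ on each such interval contained in their domain, with $\pi_l(\chi_{l+1})=\chi_l$ whenever both profiles are coded. They form a $\Delta_2(W)$ tree. The tree is infinite, since we can take a live profile of any $p_l$ and project it down the coded run.

By (F2) and (F3), some model $(M,\mathcal Z)$ of $\mathsf{RCA}_0^*$ contains all $\Delta_2(W)$ sets and a path through this tree. The path gives a sequence $(\chi_l)_{l\in L}$. It is $\Sigma^0_1$-definable in $\mathcal Z$, and its restriction to each $[0,l]$ is coded. Let $\chi$ be the restriction of $\chi_0$ to words of length $n-1$.

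**The set $H$.** Let $D\subseteq E$ be finite and cofinal in $I$. Then $e_l\in D$ for cofinally many $l\in L$. Put $\tau_l=\sigma_l(\chi_l,D)$. By Lemma 8(i) and $\Pi_1(W)$-induction along coded runs,
$$\tau_{l'}\in[p_l;\chi_l,D]\qquad(l\le l'\text{ in }L).\tag{5}$$
In particular $\tau_{l'}\cap[0,x_l)=\tau_l$, including labels. So $H=\bigcup_{l\in L}\tau_l$ belongs to $\mathcal Z$ and has labels in $D$. Taking $l=0$ in (5) gives conclusion 2.

Suppose $e_l\in D$. Since $\chi_{l+1}$ is live, some member of $[p_{l+1};\chi_{l+1},D]$ has a point $\ge x_l$. By Lemma 8(ii), so does $\tau_{l+1}$. Thus $H$ is unbounded.

The last label of such a $\tau_{l+1}$ is at most $e_l$. So labels from $I$ occur unboundedly often, and $I(H)\subseteq I$. By (5), all points of $H$ from $x_l$ on have labels at least $\operatorname{level}(p_l)$, so $I\subseteq I(H)$. This proves conclusion 1.

Finally, let $e_l\in D$ and $z<a_l$. The number $z$ is in the jump of $A\oplus H$ if and only if $\tau_{l'}$ accepts $z$ for some $l'>l$. By (5) and Lemma 8(ii), this holds if and only if $\tau_{l+1}$ accepts $z$. A suitable $l$ exists for every $z$. So the jump and its complement are both $\Sigma^0_1$-definable in $\mathcal Z$, and the jump belongs to $\mathcal Z$. Conclusion 3 follows from (F2). ∎

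## 6. Proof of Theorem 3(b)

**Lemma 10** ($\mathsf{RCA}_0$). Suppose there is $b$ such that, for all $n,k$ and $f:[\mathbb N]^n\to k$, there is an infinite set with labels in $[0,b]$ on which $f(s)$ depends only on $\operatorname{tp}s$. Then $\mathsf{ART}$, $\mathsf{TS}$, $\mathsf{FS}$ and $\mathsf{RRT}$ hold.

*Proof.* $\mathsf{ART}$ holds with $\ell=(b+1)^{n-1}$. Applying this to $\min(f,\ell)$ gives $\mathsf{TS}$.

For the other two we use a claim. Let $H$ be infinite and labelled, and let $c$ be given.

*Claim. There are subsets $C_0<C_1<\cdots$ of $H$, each of size $c+1$, such that the type of a finite subset of $X=\{\min C_j:j\in\mathbb N\}$ is unchanged when one of its points is replaced by another point of the same $C_j$.*

Above any given bound, choose $z_0<\dots<z_{2b+3}$ in $H$ with at least $c+1$ points of $H$ in each $[z_t,z_{t+1}]$. Put $d_t=d(z_t,z_{t+1})$. Some interior index $t$ has $d_{t-1}\le d_t\ge d_{t+1}$. Otherwise these $2b+3$ numbers from $[0,b]$ would form a strictly decreasing sequence followed by a strictly increasing one, which is impossible.

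Let $C$ consist of $c+1$ points of $H\cap[z_t,z_{t+1}]$. For $y\in C$ and $y'\in H$, we have $d(y',y)=d(y',z_t)$ if $y'\le z_0$, and $d(y,y')=d(z_{t+1},y')$ if $y'\ge z_{2b+3}$. Neither value depends on $y$. Repeating the construction on successive disjoint intervals proves the claim.

For $\mathsf{FS}$, colour each $(n+1)$-set $u=\{u_0<\dots<u_n\}$ by $\{t:f(u\setminus\{u_t\})=u_t\}$. Take $H$ on which this colour depends only on the type, and apply the claim with $c=1$. Suppose $s\in[X]^n$ and $y=f(s)\in X\setminus s$. Let $y'$ be the other point of the $C_j$ containing $y$. Replacing $y$ by $y'$ in $s\cup\{y\}$ gives $f(s)=y'$, a contradiction.

For $\mathsf{RRT}$ with bound $c$, colour each $2n$-set by recording which of its $n$-subsets, identified by position, have equal $f$-values. Obtain $H$ and $X$ as before, using this $c$. Suppose $s\ne t$ in $[X]^n$ and $f(s)=f(t)$. Extend $s\cup t$ to a $2n$-subset of $X$ and pick $y\in t\setminus s$. Letting $y$ range over its $C_j$ gives $c+1$ distinct sets with value $f(s)$, a contradiction. ∎

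**Proof of Theorem 3(b).** Fix $b>I$. We build sets $A=A_0,A_1,\dots$, each computing its predecessor, with $(M,A_t)\models B\Sigma_2$. The cut $I$ remains $\Sigma_2(A_t)$-definable. Each step handles one object computable from $A_t$.

- For an infinite binary tree, add a path by (F1).
- For a colouring $[M]^n\to k$ with $n,k\in M$, add the labelled set of Theorem 9 with $D=E$.
- For an instance $f$ of a statement $\Gamma$ such that $\partial\Gamma(I)$ holds, take $\chi,E$ from Theorem 9. Let $H$ be the set it provides for $D=E$. Since $f$ avoids $\mathcal U$, Corollary 7 in $(M,A_t\oplus H)$ gives a finite $E'\subseteq E$, cofinal in $I$, on which $\chi$ avoids $\mathcal U$. This is a fact about $M$ and $I$ alone. By $\partial\Gamma(I)$, $\chi$ avoids $\mathcal V$ on a finite $D\subseteq E'$ cofinal in $I$. Discard $H$, and add the set that Theorem 9 provides for this $D$. By (1), $f$ avoids $\mathcal V$ on that set.

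Since $M$ is countable, we can arrange that every such object is eventually handled. Let $\mathcal X$ consist of the sets computable from some $A_t$. Then $(M,\mathcal X)$ satisfies $\mathsf{WKL}_0+B\Sigma_2$, the required statements $\Gamma$, and the hypothesis of Lemma 10. ∎

**Proof of Corollary 4(a),(b).** Take a countable model of the weaker theory in which a given $\Pi^1_1$ sentence fails. Let $A$ join a counterexample with a parameter defining a proper $\Sigma^0_2$ cut, which exists by Lemma 5(a). Theorem 3(b) gives a model of the stronger theory containing the same counterexample. Theorem 3(a) shows that $\mathsf B+\Gamma$ extends $\mathsf B+\partial\Gamma$. ∎

## 7. Conservation, thresholds and sharpness

The *standard system* of a nonstandard model is the family of traces on $\omega$ of its coded sets.

**Lemma 11.** Let $\varphi(X,a)$ be $\Pi^0_3$ and consistent with $\mathsf{RCA}_0+B\Sigma_2$. There is a countable nonstandard $(K,A)\models B\Sigma_2$ in which $\varphi(A,a)$ holds for some $a$, the cut $\omega$ is $\Sigma_2(A)$-definable, and the standard system is closed under arithmetical definability.

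*Proof.* Write $\varphi$ as $\forall x\exists y\,\psi(x,y)$ with $\psi\in\Pi^0_1$. Take an $\aleph_1$-saturated $(M,A,a)\models B\Sigma_2+\varphi(A,a)$. Its standard system is $\mathcal P(\omega)$.

Let $G(u)$ be the least $v>u^2$ such that $\forall x<u\,\exists y<v\,\psi(x,y)$, and such that every true $\Sigma_1(A)$ formula with code and parameters below $u$ has a witness below $v$. By $B\Sigma_2$ and $I\Sigma_1$, $G$ is total. Its graph is built from $\Sigma_1(A)$ formulas by connectives and bounded quantifiers.

Fix a nonstandard $u_0>a$, and let $K$ be the cut determined by the iterates $G^j(u_0)$, $j\in\omega$. It is proper by saturation, and it has the same standard system as $M$. By the choice of $G$, $(K,A\cap K)$ is $\Sigma_1$-elementary in $(M,A)$ and satisfies $\varphi$.

As an initial segment, $K$ satisfies bounded induction. It also satisfies $\Pi_1$-collection, and hence $B\Sigma_2$. To see this, suppose $K\models\forall x<u\,\exists y\,\eta$ with $\eta\in\Pi_1(A)$. Then $M\models\forall x<u\,\exists y<v\,\eta$ for every $v>K$. The least $v$ with this property must therefore lie in $K$.

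The graph of $G$ is absolute between $K$ and $M$. So $K$ contains a coded sequence $u_0,G(u_0),\dots,G^j(u_0)$ exactly when $j$ is standard. This is a $\Sigma_2(A)$ definition of $\omega$ in $K$.

Finally, take the union of an $\omega$-chain of countable elementary substructures of $(K,A\cap K)$ containing $a$ and $u_0$. Let each member contain codes for all sets arithmetical in the standard system of the previous one. ∎

**Proof of Theorem 1(b).** Suppose a $\forall\Pi^0_4$ sentence is not provable in $\mathsf{RCA}_0+B\Sigma_2$. Lemma 11 gives a model $(K,A)$ in which $A$ is a counterexample. By Theorem 3(b), it suffices to verify $\partial\Gamma(\omega)$ in $K$ for every tame $\Gamma$.

Let $E\cap\omega$ be infinite and let $\chi$ avoid $\mathcal U$ on $E$. Colour each $(n-1)$-subset of $E\cap\omega$ by the restriction of $\chi$ to words over it, identifying letters by position. Ramsey's theorem gives an infinite homogeneous set $D_0$ that is arithmetical in this colouring [J]. So $D_0$ is coded in $K$.

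On words over $D_0$, $\chi$ agrees with an order-invariant function $\kappa$. By overspill, the same holds over some finite $D\subseteq E$ with $D\cap\omega=D_0$. Since $D_0$ is infinite, $\kappa$ avoids $\mathcal U$ on $\omega$. By tameness it avoids $\mathcal V$ on $\omega$. The pattern $\kappa[w]$ depends only on the order type of $w$, so $\chi$ avoids $\mathcal V$ on $D$.

The remaining assertions follow from (F5). ∎

**Proof of Corollary 2.** Here $\mathcal U=\emptyset$, and $\mathcal V$ consists of the patterns on at most $(\ell+1)n$ points that use more than $\ell$ colours. An order-invariant $\chi$ takes at most $\beta_{n-1}$ values, so the statement is tame if $\ell\ge\beta_{n-1}$.

If $\ell<\beta_{n-1}$, choose an order-invariant $\chi$ with $\ell+1$ values. Concatenating one word for each value gives a word $w$ with $\chi[w]\in\mathcal V$. So the statement is not tame. Apply Theorem 1. ∎

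**Proof of Corollary 4(c).** Let $\Gamma=\mathsf{RT}^3_{4,3}$. Being a cut and being cofinal in a cut are $\Pi_3$ properties of a $\Sigma_2$ definition. So the restriction of $\partial\Gamma$ to cuts defined without set parameters is a $\Pi_5$ sentence. By Theorem 3(a), it suffices to refute this sentence in a model of $B\Sigma_2$.

By the low basis theorem and [Sc], there is a nonstandard $M\models\mathsf{PA}$ whose standard system contains only low sets. Form the cut $K$ as in Lemma 11, with $A=\emptyset$ and $\varphi$ trivial. It is proper because $G$ can be iterated a nonstandard number of times in $M$. Thus $K\models B\Sigma_2$, and $\omega$ is $\Sigma_2$-definable in $K$.

Take a computable $\gamma:[\omega]^2\to2$ with no infinite low homogeneous set [J]. Extend it to a coded colouring of pairs from a nonstandard interval $E=[0,b]$ of $K$. Define
$$\chi(e\,e')=\begin{cases}\gamma(e,e')&\text{if }e<e',\\2&\text{if }e=e',\\3&\text{if }e>e'.\end{cases}$$
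Suppose $\chi$ avoids $\mathcal V$ on a finite $D$ cofinal in $\omega$. By concatenating words as above, we see that $\chi$ takes at most three values on $D^2$. Two of them are $2$ and $3$. So $D\cap\omega$ is an infinite low homogeneous set for $\gamma$, a contradiction. Hence $\partial\Gamma(\omega)$ fails in $K$. ∎

**What remains open.** These results do not determine the exact strength of the non-tame statements below $\mathsf{ACA}_0$, such as $\mathsf{RT}^4_{\ell+1,\ell}$ for $5\le\ell\le12$. Nor do they describe the $\Pi^1_1$ consequences of the higher-arity principles over $I\Sigma_2$.
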